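\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\title[Split injectivity for subgroups of Lie groups]{A short proof of split injectivity for subgroups of virtually connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\EG}{\underline{E}G}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\supp}{supp}
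\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\begin{abstract}
We give a short proof of Kasprowski's theorem that the $K$-theoretic assembly map for the family of finite subgroups splits when $G$ is a finitely generated subgroup of a virtually connected Lie group and $\EG$ has a finite-dimensional model. The proof uses no known case of the Farrell--Jones or Novikov conjectures and no theorem on finite decomposition complexity. It also gives the $L$-theoretic statement, without any hypothesis on negative $K$-groups.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a discrete group and $\mcA$ an additive $G$-category, that is, a small additive category with a right $G$-action. Bartels and Reich \cite{BR} construct a functor $\bbK_\mcA$ from the orbit category $OrG$ to spectra such that $\pi_n\bbK_\mcA(G/F)\cong K_n(\mcA[F])$, naturally in $\mcA$. Throughout, $K$-theory is non-connective. For a $G$-CW complex $X$ the homotopy groups of
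\[\bbH(X;\mcA):=\Map_G(-,X)_+\wedge_{OrG}\bbK_\mcA\]
form a $G$-homology theory $H_*^G(X;\bbK_\mcA)$, see Davis and L\"uck \cite{DL}. By the \emph{assembly map} we mean the map induced by $\EG\to pt$, where $\EG$ is the classifying space for the family of finite subgroups. The purpose of this article is to reprove the following result of Kasprowski \cite[Theorem~1.1]{KasLie}.

\begin{thm}
\label{thm:main}
Suppose that the finitely generated group $G$ embeds in a virtually connected Lie group and that $\EG$ has a finite-dimensional model. Then for all additive $G$-categories $\mcA$ and all $n\in\bbZ$ the assembly map
\[H_n^G(\EG;\bbK_\mcA)\to K_n(\mcA[G])\]
is split injective.
\end{thm}

The proof in \cite{KasLie} is a reduction to linear groups. It uses the Farrell--Jones conjecture for virtually solvable groups, due to Wegner \cite{Weg}, the splitting of the relative assembly map from finite to virtually cyclic subgroups, due to Bartels \cite{BarDom}, and the dimension theorem of Alperin and Shalen \cite{AS}. The linear case \cite{KasFDC} rests in turn on the work on finite decomposition complexity by Guentner, Tessera and Yu \cite{GTY} and Ramras, Tessera and Yu \cite{RTY}, and on a version of the descent principle of Carlsson and Pedersen \cite{CP}. A second proof, by Bunke, Engel, Kasprowski and Winges \cite[Section~2]{BEKW}, avoids the Farrell--Jones conjecture. It uses descent for equivariant coarse homology theories with transfers, the vanishing theorem of \cite{BEKWfdc} and the finite decomposition complexity of quotients of linear groups by finite subgroups \cite{KasLin}. It still needs a finite-dimensional classifying space for the linear quotient of $G$.

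We need none of these results. For a $G$-set $T$ let $\mcA^T:=\prod_{t\in T}\mcA$, with the action $(g^*M)(t):=g^*(M(gt))$. We prove the following directly.

\begin{thm}
\label{thm:iso}
Suppose that the finitely generated group $G$ embeds in a virtually connected Lie group. Then the assembly map with coefficients in $\mcA^T$ is an isomorphism for every additive $G$-category $\mcA$ and every $G$-set $T$ with finite stabilizers.
\end{thm}

Three things make the argument short. First, Theorem~\ref{thm:main} follows formally from Theorem~\ref{thm:iso} by resolving $\mcA$ by categories of the form $\mcA^T$, see Section~\ref{sec:descent}. This replaces the descent principle and involves no controlled algebra. Second, all decompositions take place among subcategories of a single obstruction category, see Section~\ref{sec:inh}, so there are no Rips complexes whose metrics have to be compared. Third, the geometry of linear groups is reduced to one induction on norms, see Section~\ref{sec:bound}. The external input consists of four general properties of $K$-theory and the standard obstruction category, all recalled in Section~\ref{sec:inh}, together with Selberg's lemma and the Bousfield--Kan spectral sequence.

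Several ideas are taken from earlier work. Theorem~\ref{thm:iso} is a variant of the vanishing theorems of \cite{RTY,KasFDC,BEKWfdc}, and a descent criterion involving all $G$-sets with finite stabilizers appears in \cite[Appendix]{KasLin}. Enlarging the coefficients in a way that finite subgroups do not detect is Higson's approach to the Novikov conjecture \cite{Hig}. The resolution we use is familiar from other descent problems, see Mathew, Naumann and Noel \cite{MNN} and G\'omez and Pol \cite{GP}. The Mayer--Vietoris argument on germs of sequences in Lemma~\ref{lem:cut} is adapted from \cite{RTY,BEKWfdc}, compare also \cite{BarSq,BLR}. Our packings play the role of the subgroupoids of Guentner, Willett and Yu \cite{GWY}. The use of absolute values follows \cite{AS,GHW,GTY}, with Section~\ref{sec:bound} as an elementary substitute for the reduction to triangular matrices in \cite{GTY}. The adjoint representation is used as in \cite{KasLie}.

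In Sections~\ref{sec:L} and \ref{sec:colim} we treat $L$-theory and groups which are not finitely generated.

\section{Lie groups}
\label{sec:lie}
Let $G$ be a finitely generated subgroup of a Lie group $H$ with finitely many components. The next lemma is all we use about $G$. We write $u$ for a finite tuple of variables $u_1,\dots,u_l$.

\begin{lemma}
\label{lem:rep}
There are a ring $R=\bbZ[u][1/q]$ with $0\neq q\in\bbZ[u]$, a homomorphism $\rho\colon G\to GL_N(R)$ with abelian kernel $A$, and an upper bound $m\in\bbN$ on the orders of the finite subgroups of $\rho(G)$.
\end{lemma}
\begin{proof}
Let $H_0$ be the identity component. The sum of the adjoint representation and the permutation representation on $H/H_0$ is a real representation of $H$ whose kernel is the center of $H_0$. The matrix entries of the elements of $G$ lie in a finitely generated field, which is a finite extension of some $\bbQ(u)$. Restrict scalars to $\bbQ(u)$, and let $q$ be a common denominator for the entries of finitely many generators and their inverses. By Selberg's lemma a finitely generated linear group in characteristic zero has a torsion-free subgroup of finite index. Take for $m$ the index of such a subgroup of $\rho(G)$.
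\end{proof}

Put $Q:=\bbQ(u)$. We call an absolute value on $Q$ \emph{real} if it is induced by an embedding $Q\to\bbR$. For a set $\Theta$ of absolute values let $R(\Theta,C)$ be the set of $x\in R$ with $|x|\leq C$ for all $|\cdot|\in\Theta$.

\begin{lemma}
\label{lem:abs}
There is a finite set $\Theta$ of non-archimedean absolute values on $Q$ with the following property. For every $C$ there is a finite set $\Theta'$ of real absolute values such that $R(\Theta,C)\cap R(\Theta',C')$ is finite for all $C'$.
\end{lemma}
\begin{proof}
Let $\Theta$ consist of $2^{\deg}$, for the total degree, and of $2^{-\operatorname{ord}_\pi}$ for the prime factors $\pi$ of $q$ in the factorial ring $\bbZ[u]$. Choose $j\in\bbN$ with $2^j\geq C$. Then $q^jR(\Theta,C)$ lies in the lattice of integral polynomials in the vector space $W$ of real polynomials of degree at most $j+j\deg q$. The points of $\bbR^l$ with algebraically independent coordinates are dense, and $W$ is finite-dimensional. So there are finitely many such points $\xi_i$ for which $p\mapsto\max_i|p(\xi_i)|$ is a norm on $W$. Evaluation at $\xi_i$ embeds $Q$ in $\bbR$. Let $\Theta'$ consist of the resulting absolute values. Then $q^j(R(\Theta,C)\cap R(\Theta',C'))$ is a bounded subset of the lattice, hence finite.
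\end{proof}

\section{Descent}
\label{sec:descent}
In this section $G$ is an arbitrary group.

\begin{prop}
\label{prop:descent}
Assume that $\EG$ has a finite-dimensional model and that the assembly map with coefficients in $\mcA^T$ is an isomorphism for every $G$-set $T$ with finite stabilizers. Then the assembly map with coefficients in $\mcA$ is split injective.
\end{prop}
\begin{proof}
Let $T:=\coprod_FG/F$, where $F$ runs through the finite subgroups. Omitting and repeating coordinates makes the powers $T^{k+1}$ an augmented simplicial $G$-set. Hence the categories $\mcB^k:=\mcA^{T^{k+1}}$ form a cosimplicial additive $G$-category, coaugmented by $\mcB^{-1}=\mcA$. We claim that
\[\eta_X\colon\bbH(X;\mcA)\to\holim_{[k]\in\Delta}\bbH(X;\mcB^k)\]
is a weak equivalence for every finite-dimensional $G$-CW complex $X$ with finite stabilizers.

A finite subgroup $F$ fixes a point of $T$. Inserting this point as the first coordinate gives $F$-equivariant functors $s\colon\mcB^k\to\mcB^{k-1}$ with $sd^0=\mathrm{id}$ and $sd^{i+1}=d^is$, where the $d^i$ are the cofaces. They contract the complex
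\[0\to K_n(\mcA[F])\to K_n(\mcB^0[F])\to K_n(\mcB^1[F])\to\cdots\]
with differential $\sum_i(-1)^id^i$. Direct sums of exact complexes are exact. So if $X$ is a disjoint union of orbits with finite stabilizers, the $E_2$-page of the Bousfield--Kan spectral sequence for the target of $\eta_X$ is concentrated in cosimplicial degree zero, where it equals $\pi_*\bbH(X;\mcA)$. The spectral sequence collapses and therefore converges strongly, see Boardman \cite[Theorem~7.1]{Boa}. This proves the claim in dimension zero. In general the cofiber of $\bbH(X^{(j-1)};\mcB)\to\bbH(X^{(j)};\mcB)$ is, naturally in $\mcB$, the $j$-fold suspension of $\bbH(X_j;\mcB)$, where $X_j$ is the $G$-set of $j$-cells. Homotopy limits of spectra preserve cofiber sequences and suspensions, so the claim follows by induction over the finitely many skeleta.

Now consider the commutative square
\[\xymatrix{\bbH(\EG;\mcA)\ar[r]\ar[d]_{\eta_{\EG}}&\bbH(pt;\mcA)\ar[d]^{\eta_{pt}}\\
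\holim_\Delta\bbH(\EG;\mcB^\bullet)\ar[r]&\holim_\Delta\bbH(pt;\mcB^\bullet).}\]
The left map is a weak equivalence by the claim. So is the bottom map, because $T^{k+1}$ has finite stabilizers for $k\geq0$. Hence the top map has a left inverse in the stable homotopy category.
\end{proof}

\section{Inheritance properties of the obstruction category}
\label{sec:inh}
We return to the notation of Section~\ref{sec:lie}, and fix $\mcA$ and a $G$-set $T$ with finite stabilizers. The $K$-theory of additive categories has the following properties. For the first three see Bartels and L\"uck \cite[Theorem~5.1]{BL}, and for the last see Carlsson \cite{Car} or Kasprowski and Winges \cite[Theorem~1.2]{KW}.
\begin{itemize}
\item[(K1)] It preserves equivalences and directed colimits.
\item[(K2)] It vanishes on categories with an additive endofunctor $\Sigma$ such that $\mathrm{id}\oplus\Sigma\cong\Sigma$.
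\item[(K3)] A Karoubi filtration $\mcU\subseteq\mcC$ induces a natural homotopy fiber sequence $\bbK(\mcU)\to\bbK(\mcC)\to\bbK(\mcC/\mcU)$.
\item[(K4)] The map $K_n(\prod_i\mcC_i)\to\prod_iK_n(\mcC_i)$ is an isomorphism.
\end{itemize}
Recall that a full additive subcategory $\mcU\subseteq\mcC$ is a Karoubi filtration if the objects $M$ of $\mcC$ have directed families of decompositions $M=M_r\oplus M^r$ with $M_r\in\mcU$, compatible with direct sums, such that every morphism between $M$ and an object of $\mcU$, in either direction, factors through one of the summands $M_r$. The quotient $\mcC/\mcU$ is obtained by dividing out the morphisms which factor through $\mcU$.

Let $E$ be the full simplicial complex with vertex set $G$. Its stabilizers are finite and the fixed set of each finite subgroup is again a full simplicial complex, so after barycentric subdivision $E$ is a model for $\EG$. We regard its points as finitely supported probability measures on $G$ and write $\|\cdot\|_1$ for the $\ell^1$-norm. The group $G$ acts freely on the set of triples $p=(g,x,\tau)\in G\times E\times[1,\infty)$ through the first two coordinates.

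An object of the \emph{obstruction category} $\mcO$ is a family of objects $M_p$ of $\mcA^T$ which is invariant, i.e.\ $\gamma^*M_{\gamma p}=M_p$ for $\gamma\in G$, and satisfies the following conditions.
\begin{itemize}
\item[(O1)] There is a finite $S\subseteq G$ such that $M_{g,x,\tau}\neq0$ implies $\supp x\subseteq gS$.
\item[(O2)] For all $g$ and $\tau_0$ there are only finitely many $(x,\tau)$ with $\tau\leq\tau_0$ and $M_{g,x,\tau}\neq0$.
\end{itemize}
A morphism $M'\to M$ is an invariant matrix of morphisms $\varphi_{p,p'}\colon M'_{p'}\to M_p$ with the following property.
\begin{itemize}
\item[(O3)] There are a finite $S\subseteq G$, a number $\alpha$, and for every $\epsilon>0$ a number $\tau_\epsilon\geq1$ such that $\varphi_{(g,x,\tau),(g',x',\tau')}\neq0$ implies
\[g^{-1}g'\in S,\qquad|\tau-\tau'|\leq\alpha,\qquad\|x-x'\|_1\leq\epsilon\ \text{ if }\tau\geq\tau_\epsilon.\]
\end{itemize}
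Composition is matrix multiplication. Choices of direct sums and zero objects are made for $g=1$ and extended by invariance. The following standard fact holds for every finitely generated group and every coefficient category, see \cite[Section~3]{BLR} and, in this form, \cite[Section~3]{BLFH}.

\begin{thm}
\label{thm:obs}
If $K_*(\mcO)=0$, then the assembly map with coefficients in $\mcA^T$ is an isomorphism.
\end{thm}

These references express the last part of (O3) as continuous control: every $G_{x_0}$-invariant neighborhood $V$ of a point $x_0\in E$ contains another one, $U$, such that for large $\tau$ no non-zero entry joins $U$ to $E\setminus V$. The two conditions agree. By (O1) all relevant points lie in a locally finite cocompact subcomplex, which carries the metric topology, so (O3) implies continuous control. Conversely, suppose there are non-zero entries with $\tau\to\infty$ and $\|x-x'\|_1>\epsilon$. After translating and passing to a subsequence the points $x$ converge to some $x_0$, and continuous control fails for the $\epsilon/2$-ball around $x_0$.

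Since the coefficients are $\mcA^T$, all entries have components $M_p(t)$ and $\varphi_{p,p'}(t)$ in $\mcA$. We say that $M$ \emph{links} $(t,g)$ to $(t,g')$ if $M_{g,x,\tau}(t)\neq0$ for some $(x,\tau)$ with $g'\in\supp x$. We say that $\varphi$ links $(t,g)$ to $(t,g')$ if some $\varphi_{(g,x,\tau),(g',x',\tau')}(t)$ is non-zero. For a given object or morphism, $g^{-1}g'$ takes only finitely many values on its links.

A \emph{packing} $\mcP$ is a collection of pairwise disjoint non-empty subsets of $T\times G$ of the form $\{t\}\times Z$, called \emph{pieces}, which are permuted by the diagonal action of $G$. The objects and morphisms all of whose links join points of a common piece form an additive subcategory $\mcO(\mcP)\subseteq\mcO$. For the packing by the sets $\{t\}\times G$ this is all of $\mcO$. We call $\mcP$ \emph{essential} if $K_*(\mcO(\mcP))\neq0$. A family $\mcY$ of non-empty subsets of $G$ is \emph{essential} if there is an essential packing each of whose pieces has a translate $\{t\}\times Z$ with $Z$ contained in a member of $\mcY$.

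One collection of sets \emph{refines} another if each member of the first is contained in a member of the second. For a symmetric $S\subseteq G$, a subset of $G$ is \emph{$S$-connected} if any two of its points are joined within it by a chain of steps $g\mapsto gs$ with $s\in S$. The aim of this section is the following proposition.

\begin{prop}
\label{prop:inh}
Let $\mcY$ be an essential family.
\begin{itemize}
\item[(a)] The set $\bigcup_{Y\in\mcY}Y^{-1}Y$ is infinite.
\item[(b)] For some finite symmetric $S\subseteq G$, the $S$-connected subsets of the members of $\mcY$ form an essential family.
\item[(c)] For $Y\in\mcY$ let $f_Y$ be a map from $Y$ to a metric space. Suppose that the targets are all ultrametric, or all equal to one $\bbR^d$ with the maximum norm, and that
\begin{itemize}
\item[(i)] for each $s\in G$ there is $c_s\geq0$ with $\dist(f_Y(y),f_Y(ys))\leq c_s$ whenever $y,ys\in Y\in\mcY$;
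\item[(ii)] $f_Y(\gamma y)=f_Y(y)$ whenever $\gamma\in A$ has finite order and $y,\gamma y\in Y$.
\end{itemize}
Then for some $r$ the sets $Z\subseteq Y\in\mcY$ with $\diam f_Y(Z)\leq r$ form an essential family.
\end{itemize}
\end{prop}

We first prove three lemmas about packings.

\begin{lemma}
\label{lem:swindle}
If there is a finite $S\subseteq G$ with $Z^{-1}Z\subseteq S$ for all pieces $\{t\}\times Z$ of $\mcP$, then $\mcP$ is not essential.
\end{lemma}
\begin{proof}
If $(t,g)$ lies in the piece $\{t\}\times Z$, let $b=b(t,g)\in E$ be the barycenter of $Z$. This assignment is equivariant and constant on pieces. For $M$ in $\mcO(\mcP)$ and $k\geq0$ define $M^{(k)}$ by moving each non-zero component $M_{g,x,\tau}(t)$ to the position
\[\Big(g,\ \frac{\tau x+kb}{\tau+k},\ \tau+k\Big).\]
Move the components of morphisms in the same way, and put $\Sigma M:=\bigoplus_{k\geq0}M^{(k)}$ and $\Sigma\varphi:=\bigoplus_{k\geq0}\varphi^{(k)}$. All links stay inside pieces, which gives (O1). For fixed $g$ only finitely many barycenters occur as $t$ varies, since $Z\subseteq gS$. This gives (O2). For a non-zero component of $\varphi$ both ends have the same $b$, and
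\[\Big\|\frac{\tau x+kb}{\tau+k}-\frac{\tau'x'+kb}{\tau'+k}\Big\|_1\leq\frac{\tau\|x-x'\|_1+2|\tau-\tau'|}{\tau+k}\leq\epsilon+\frac{2\tau_\epsilon+2\alpha}{\tau+k}\]
for every $\epsilon>0$. This gives (O3), so $\Sigma$ is an endofunctor of $\mcO(\mcP)$. Passing from $k$ to $k+1$ changes the last coordinate by $1$ and the $E$-coordinate by at most $2/(\tau+k+1)$. Hence shifting the summands is a natural isomorphism $M\oplus\Sigma M\cong\Sigma M$, and (K2) applies.
\end{proof}

\begin{lemma}
\label{lem:conn}
An essential packing $\mcP$ has, for some finite symmetric $S$, an essential refinement in whose pieces $\{t\}\times Z$ all $Z$ are $S$-connected.
\end{lemma}
\begin{proof}
Let $\mcP_S$ be obtained by splitting each piece into its $S$-connected components. Then $\mcO(\mcP)$ is the directed union of the $\mcO(\mcP_S)$, and (K1) applies.
\end{proof}

\begin{lemma}
\label{lem:cut}
Let $\mcP$ be an essential packing and $h$ a $G$-invariant real function on the union of its pieces. Assume that for each $s\in G$ there is a bound on $|h(t,g)-h(t,gs)|$ for all $(t,g),(t,gs)$ lying in a common piece. Then $\mcP$ has an essential refinement $\mcP'$ with $\sup_{P\in\mcP'}\diam h(P)<\infty$.
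\end{lemma}
\begin{proof}
Suppose not. For $i\geq1$ let $\lambda_i\colon\bbR\to[-i,i]$ be the $1$-Lipschitz function $\lambda_i(a):=\dist(a,4i\bbZ)-i$. For $r\in\bbN$ put
\[I_r^-:=(-\infty,r],\qquad I_r^+:=[-r,\infty),\qquad I_r^0:=[-r,r].\]
For $\star\in\{-,+,0\}$ let $\mcP^\star_{i,r}$ be the packing by the non-empty sets $P\cap h^{-1}(J)$, where $P\in\mcP$ and $J$ is a connected component of $\lambda_i^{-1}(I^\star_r)$. If $i>r$, these components have length at most $4i$, so $\mcP^\star_{i,r}$ is not essential. Consider the category of germs of sequences and its subcategories
\[\mcE:=\colim_r\prod_{i>r}\mcO(\mcP),\qquad\mcE^\star:=\colim_r\prod_{i>r}\mcO(\mcP^\star_{i,r}).\]
Then $\mcE^0\subseteq\mcE^\pm$, and $K_*(\mcE^\star)=0$ by (K1) and (K4).

The \emph{width} of an object or morphism of $\mcO(\mcP)$ is the supremum of $|h(t,g)-h(t,g')|$ over its links. It is finite by the assumption on $h$, and subadditive under composition. Let $\mcD\subseteq\mcE$ consist of the objects and morphisms given by sequences of bounded width. For an object $M=(M_i)$ assign to a non-zero component $(M_i)_{g,x,\tau}(t)$ the \emph{level} $\lambda_i(h(t,g))$. Let $\mcD^\star\subseteq\mcD$ be the full subcategory of those $M$ for which there is an $r$ such that, for large $i$, all levels lie in $I_r^\star$. If $\lambda_i(a)\in I^\star_r$ and $c\in\bbN$, then $[a-c,a+c]$ lies in a single component of $\lambda_i^{-1}(I^\star_{r+c})$. Therefore $\mcD^\star\subseteq\mcE^\star$.

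Since $h$ is invariant, every object of $\mcD$ splits according to levels as $M=M_{\leq r}\oplus M_{>r}$. A morphism of width at most $c$ changes levels by at most $c$, so every morphism between $M$ and an object of $\mcD^-$ factors through some $M_{\leq r}$. Thus $\mcD^-\subseteq\mcD$ and $\mcD^0\subseteq\mcD^+$ are Karoubi filtrations, and the full functor $\mcD^+/\mcD^0\to\mcD/\mcD^-$ is faithful. It is essentially surjective because $M\cong M_{>0}$ in $\mcD/\mcD^-$. By (K1) and (K3), $\bbK(\mcD)$ is the homotopy pushout of
\[\bbK(\mcD^-)\leftarrow\bbK(\mcD^0)\to\bbK(\mcD^+).\]
So $\bbK(\mcD)\to\bbK(\mcE)$ factors through the homotopy pushout of the corresponding diagram of the $\bbK(\mcE^\star)$, which is weakly contractible.

The functor $\mcO(\mcP)\to\mcE$ given by constant sequences lands in $\mcD$, and hence induces zero on $K$-groups. But the composite
\[K_n(\mcO(\mcP))\to K_n(\mcE)\to\colim_r\prod_{i>r}K_n(\mcO(\mcP))\]
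is the diagonal, which is injective. So $\mcP$ is not essential, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inh}]
Parts (a) and (b) follow from Lemmas~\ref{lem:swindle} and \ref{lem:conn}. In the ultrametric case (c) follows from (b), since $\diam f_Y(Z)\leq\max_{s\in S}c_s$ for every $S$-connected $Z\subseteq Y$.

Now let the target be $\bbR^d$, and let $\mcP$ be a packing which shows that $\mcY$ is essential. From each orbit of pieces choose a representative $\{t\}\times Z$ together with $Y\in\mcY$ containing $Z$. The stabilizer $F$ of this piece fixes $t$ and so is finite. For $z\in Z$ and $\gamma\in F$ the vector $f_Y(\gamma z)$ depends by (ii) only on $z$ and $\rho(\gamma)$. This gives one vector for each of the at most $m$ elements of $\rho(F)$. List all their coordinates in increasing order, with multiplicities, and append zeros to obtain $dm$ numbers $h_1(t,z),\dots,h_{dm}(t,z)$. These are $F$-invariant functions of $z$, so they extend to $G$-invariant functions $h_j$ on the union of all pieces. Sorting is $1$-Lipschitz for the maximum norm, so by (i) each $h_j$ satisfies the assumption of Lemma~\ref{lem:cut}, with the bounds $c_s$.

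Apply Lemma~\ref{lem:cut} to $h_1,\dots,h_{dm}$ in turn, and then Lemma~\ref{lem:conn}. We obtain $r_0$, $S$ and an essential refinement of $\mcP$ with $S$-connected pieces, on each of which every $h_j$ varies by at most $r_0$. Each of its pieces has a translate $\{t\}\times Z'$ inside a chosen representative $\{t\}\times Z$. On $Z'$ every coordinate of $f_Y$ takes values in a union of $dm$ intervals of length $r_0$, and it changes by at most $c:=\max_{s\in S}c_s$ in one step. Since $Z'$ is $S$-connected, $\diam f_Y(Z')\leq dm(r_0+c)$.
\end{proof}

\section{A bound on the matrix entries}
\label{sec:bound}
From now on we use essential families only through Proposition~\ref{prop:inh}.

\begin{prop}
\label{prop:bound}
Let $|\cdot|$ be a non-archimedean or real absolute value on $Q$. Every essential family has an essential refinement $\mcY$ such that the entries of the matrices $\rho(z^{-1}y)$, for $y,z\in Y\in\mcY$, are uniformly bounded with respect to $|\cdot|$.
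\end{prop}
\begin{proof}
Give the space $Q^N$ of row vectors the maximum norm and write $vg$ for $v\rho(g)$. For each $g\in G$ there is $L_g\geq1$ with $L_g^{-1}\|v\|\leq\|vg\|\leq L_g\|v\|$ for all $v$. Let $V_k$ be the span of the standard basis vectors $e_1,\dots,e_k$. By induction on $k$ we find an essential refinement $\mcY$ and $C\geq1$ such that
\begin{equation}
\label{eq:norm}
\|vy\|\leq C\|vz\|\qquad\text{for all }v\in V_k\text{ and }y,z\in Y\in\mcY.
\end{equation}
For $k=N$ and $v=e_iz^{-1}$ this is the assertion. For $k=0$ there is nothing to prove.

Assume \eqref{eq:norm} for some $k<N$, and put
\[\delta(g):=\inf\{\|wg\|\mid w\in e_{k+1}+V_k\}\geq L_g^{-1}>0.\]
The function $\log\delta$ factors through $\rho$ and satisfies $|\log\delta(gs)-\log\delta(g)|\leq\log L_s$. By Proposition~\ref{prop:inh}(c) we may refine $\mcY$ and enlarge $C$ so that also $\delta(y)\leq C\delta(z)$ for all $y,z\in Y\in\mcY$.

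Choose $w_g\in e_{k+1}+V_k$, depending only on $\rho(g)$, with $\|w_gg\|\leq2\delta(g)$. In each $Y\in\mcY$ choose a base point $o$ and define
\[f_Y\colon Y\to\big(Q^N,\ \|\cdot\|/\delta(o)\big),\qquad y\mapsto w_yo.\]
The targets are ultrametric if $|\cdot|$ is non-archimedean, and embed isometrically in $\bbR^N$ if it is real. If $y,ys\in Y$, then $w_y-w_{ys}\in V_k$, and \eqref{eq:norm} gives
\begin{align*}
\|(w_y-w_{ys})o\|&\leq C\|(w_y-w_{ys})ys\|\\
&\leq C\big(2L_s\delta(y)+2\delta(ys)\big)\leq2C^2(L_s+1)\,\delta(o).
\end{align*}
So Proposition~\ref{prop:inh}(c) applies again. For some $r$ we obtain an essential family of sets $Z\subseteq Y\in\mcY$ with $\|(w_z-w_y)o\|\leq r\delta(o)$ for all $y,z\in Z$. For such $y,z$ and $v\in e_{k+1}+V_k$ we have $\delta(z)\leq\|vz\|$, and hence
\begin{align*}
\|vy\|&\leq\|w_yy\|+\|(w_z-w_y)y\|+\|(v-w_z)y\|\\
&\leq2\delta(y)+Cr\delta(o)+C\big(\|vz\|+2\delta(z)\big)\leq(5C+C^2r)\|vz\|.
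\end{align*}
Every vector in $V_{k+1}\setminus V_k$ is a multiple of such a $v$. Thus the new family satisfies \eqref{eq:norm} for $k+1$, with the constant $5C+C^2r$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}
\label{sec:proof}
It remains to combine the absolute values and to deal with the abelian kernel $A$.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By Theorem~\ref{thm:obs} it is enough to show that no packing is essential. Suppose that one is. Then the family $\{G\}$ is essential. Apply Proposition~\ref{prop:bound} successively to the absolute values in the set $\Theta$ of Lemma~\ref{lem:abs}, obtaining a common bound $C$, and then to those in the corresponding set $\Theta'$. The bounds persist under refinement. So we get an essential family $\mcY$ for which $\bigcup_{Y\in\mcY}\rho(Y^{-1}Y)$ is finite. Choose $B\subseteq G$ containing $1$ which $\rho$ maps bijectively onto this finite set. By Proposition~\ref{prop:inh}(b) we may assume that all $Y\in\mcY$ are $S$-connected for one finite $S$.

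In each $Y$ choose a base point $o$. Every $y\in Y$ can be written uniquely as $y=oa_yb_y$ with $a_y\in A$ and $b_y\in B$, and $a_o=1$. If $y,ys\in Y$, then
\begin{equation}
\label{eq:step}
a_y^{-1}a_{ys}=b_ysb_{ys}^{-1}\in BsB^{-1}.
\end{equation}
By $S$-connectedness all $a_y$ lie in the finitely generated abelian group $A':=\langle A\cap BSB^{-1}\rangle$, which does not depend on $Y$. Choose a homomorphism $\theta\colon A'\to\bbZ^d\subseteq\bbR^d$ with finite kernel and put $f_Y(y):=\theta(a_y)$. Condition (i) of Proposition~\ref{prop:inh}(c) holds by \eqref{eq:step}. If $\gamma\in A$ has finite order and $y,\gamma y\in Y$, then $a_{\gamma y}a_y^{-1}=o^{-1}\gamma o$ is a torsion element of $A'$, so (ii) holds as well.

We obtain $r$ and an essential family of sets $Z\subseteq Y\in\mcY$ such that for $y,z\in Z$ the element $a_y^{-1}a_z$ lies in the finite set $D:=\theta^{-1}([-r,r]^d)$. Then every $Z^{-1}Z$ is contained in the finite set $B^{-1}DB$. This contradicts Proposition~\ref{prop:inh}(a).
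\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:iso} verifies the hypothesis of Proposition~\ref{prop:descent}.
\end{proof}

\section{\texorpdfstring{$L$}{L}-theory}
\label{sec:L}
The $L$-theoretic result \cite[Theorem~6.1]{KasLie} assumes that $K_{-j}(\mcA[V])$ vanishes for large $j$ whenever $V\leq G$ is virtually abelian. Hypotheses of this kind arise because $\bbL^{\langle-\infty\rangle}$ does not commute with all products, see Winges \cite{Win}. In our argument no such hypothesis is needed. We use strict actions and involutions, as in \cite[Section~2]{BLFH}.

\begin{thm}
\label{thm:L}
For $G$ as in Theorem~\ref{thm:main} and every additive $G$-category $\mcA$ with involution, the assembly map
\[H_n^G(\EG;\bbL^{\langle-\infty\rangle}_\mcA)\to L_n^{\langle-\infty\rangle}(\mcA[G])\]
is split injective for all $n\in\bbZ$.
\end{thm}
\begin{proof}
The involution acts on $\mcO$ componentwise, transposing matrices. It preserves all subcategories in Section~\ref{sec:inh} and is compatible with the swindle and with the splittings by levels. Properties (K1)--(K3) and Theorem~\ref{thm:obs} hold for $\bbL^{\langle-\infty\rangle}$, by the same references. Property (K4) was used only in Lemma~\ref{lem:cut}, for products of categories of the form $\mcO(\mcP)$. By Carlsson and Pedersen \cite{CP}, $\bbL^{\langle-\infty\rangle}$ commutes with a product $\prod_i\mcC_i$ if there is $j_0$ with $K_{-j}(\mcC_i)=0$ for all $i$ and all $j\geq j_0$. This applies, since Section~\ref{sec:proof} shows that $K_*(\mcO(\mcP))=0$ for every packing. We can therefore repeat Sections~\ref{sec:inh}--\ref{sec:proof} with ``essential'' defined by $L$-theory, and obtain the $L$-theoretic version of Theorem~\ref{thm:iso}. The proof of Proposition~\ref{prop:descent} carries over unchanged.
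\end{proof}

\section{Passage to colimits}
\label{sec:colim}
Finite generation is removed in \cite[Section~7]{KasLie} by arguing that the splittings for different subgroups are compatible. Here one can pass to the colimit before any splitting is constructed.

\begin{thm}
Theorems~\ref{thm:main} and \ref{thm:L} remain true if $G$ is not finitely generated.
\end{thm}
\begin{proof}
The assembly map of $G$ is the colimit of the assembly maps of its finitely generated subgroups with the restricted coefficients, see Bartels, Echterhoff and L\"uck \cite{BEL} and, for additive categories, L\"uck and Steimle \cite[Section~7]{LS}. A $G$-set $T$ with finite stabilizers still has finite stabilizers after restriction to a subgroup. Hence Theorem~\ref{thm:iso} and its $L$-theoretic version hold for $G$. Now apply Proposition~\ref{prop:descent}, which does not require finite generation.
\end{proof}

\end{document}
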